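\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
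\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Ranks over Hilbert class fields]{Ranks of elliptic curves over Hilbert class fields without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and let $D<0$ be a large fundamental discriminant such that $E$ has root number $-1$ over $\Q(\sqrt D)$. Templier proved that the rank of $E$ over the Hilbert class field exceeds a fixed power of $|D|$. We give a shorter proof, in which a congruence at one fixed prime replaces the equidistribution theorems of Duke and of Szpiro--Ullmo--Zhang. Under the Heegner condition we also dispense with the Gross--Zagier formula and with Rankin--Selberg $L$-functions, and obtain the exponent $1/4-\epsilon$.

\medskip\noindent
\textbf{R\'esum\'e.} Nous simplifions la preuve d'un th\'eor\`eme de Templier sur le rang de $E(H_D)$ en rempla\c{c}ant l'\'equidistribution par une congruence. Sous la condition de Heegner, un argument de comptage donne l'exposant $1/4-\epsilon$.
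\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results.}

\subsection{Independence of Heegner points.}
Fix an elliptic curve $E/\Q$ of conductor $N$. For a fundamental discriminant $D<0$, let $H_D$ be the Hilbert class field of $\Q(\sqrt D)$ and let $h(D)$ be the class number. When complex multiplication provides a point of $E(H_D)$, one wants to know how many of its conjugates are linearly independent.

For a fixed quadratic field and growing $p$-power conductor, the analogous question was answered by Cornut \cite{Co} and Vatsal \cite{Va}. For varying $D$, Nekov\'a\v{r} and Schappacher \cite{NS} showed that Heegner points eventually have infinite order. Michel and Venkatesh \cite{MV} bounded the rank below by a power of $|D|$, assuming a hypothesis on ideals of small norm and the \emph{Heegner condition}, which asks that every prime factor of $N$ split in $\Q(\sqrt D)$. Templier \cite{T1} removed both assumptions, and his theorem is the subject of this paper.

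Templier later gave a second, analytic treatment of the main step, under restrictions on $N$ and $D$ \cite{T2}. Burungale--Tian \cite{BT} and Pila--Tsimerman \cite{PT} obtain qualitative independence statements by methods of Andr\'e--Oort type.

\subsection{The sign.}
Write $\sgn(E,D)$ for the root number of $E$ over $\Q(\sqrt D)$. In \cite{T1} it is assumed that all twists by class group characters have this same root number; this is called hypothesis (S). If that common sign is $-1$, the conjecture of Birch and Swinnerton-Dyer predicts $\rank E(H_D)\ge h(D)$. If it is $+1$, the rank is expected to be much smaller.

\subsection{Main result.}
\begin{theorem}[Templier]\label{th:main}
Let $\delta<1/1057$ and let $E/\Q$ be an elliptic curve. For all but finitely many fundamental discriminants $D<0$ with $\sgn(E,D)=-1$,
\[
\rank E(H_D)>|D|^{\delta}.
\]
The same bound holds for the subgroup generated by the conjugates of a Heegner point of discriminant $D$.
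\end{theorem}

\begin{remark}
This is \cite[Th\'eor\`eme 1]{T1}, with the same exponent. We do not need hypothesis (S), and $N$ and $D$ may have common factors. We do not track how the exceptional set depends on $E$.
\end{remark}

In the classical case, a more elementary argument gives more.

\begin{theorem}\label{th:cusp}
Let $E/\Q$ be an elliptic curve and $\epsilon>0$. For all but finitely many $D$ satisfying the Heegner condition, the conjugates of a Heegner point of discriminant $D$ generate a subgroup of $E(H_D)$ of rank greater than $|D|^{1/4-\epsilon}$.
\end{theorem}

\subsection{The plan of the proof.}
We keep the outer frame of \cite{T1}, which goes back to \cite{MV}. The height of a Heegner point is the sum of the heights of its components along the characters of the class group. The Gross--Zagier formula and Michel's subconvexity bound make each component small. A lower bound for the total height therefore forces many components to be nonzero.

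That lower bound is the central step of \cite{T1}. It is proved there by combining Duke's theorem on general Shimura curves \cite{Du,Zh}, the equidistribution of small points \cite{SUZ}, and a comparison of the two limit measures on $E(\C)$. We replace all three by Proposition~\ref{prop:small}: \emph{the number of points of small height in $E(H_D)$ is bounded independently of $D$.} This statement has nothing to do with Heegner points or modularity. Its proof takes half a page and uses only Hasse's theorem, the Artin symbol and the basic properties of the canonical height.

The device of evaluating the characteristic polynomial of Frobenius at an Artin symbol is due to Silverman \cite[\S5]{Si}, following Amoroso--Dvornicich \cite{AD} and Baker \cite{Ba}. Silverman works over a fixed base field, and recognizes torsion points by taking a resultant with $T^n-1$, where $n$ is the degree of the extension. (For uniformity in the base field when $E$ has complex multiplication, see Jenvrin \cite{Je}.) What we add is to use a prime together with its complex conjugate. Their Artin symbols are inverse to each other, so one can take the resultant of the Frobenius polynomial with its reciprocal, and this does not depend on $D$. The height and the torsion are then controlled in a single step.

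\subsection{An open problem.}
Our proof of Theorem~\ref{th:main}, like Templier's, quotes the Gross--Zagier formula and Michel's bound. The proof of Theorem~\ref{th:cusp} uses neither, but it needs a cusp. We do not know how to extend it to compact Shimura curves.

\subsection{Notation.}
We assume $D<-4$ and put $K=\Q(\sqrt D)$, $H=H_D$ and $G=\Gal(H/K)$. The ring of integers of $K$ is $\cO$ and its quadratic character is $\chi_D$. Characters of $G$ are also viewed as id\`ele class characters. Let $f$ be the newform attached to $E$ by the modularity theorem. The Rankin--Selberg $L$-function of $f$ with the theta series of $\chi$ is $L(s,f\times\chi)$, with centre $s=1/2$.

Fix an equation $y^2=x^3+a_4x+a_6$ for $E$ with $a_4,a_6\in\Z$. Let $\hgt$ be the absolute logarithmic Weil height. We normalize the N\'eron--Tate height $\hh$ so that
\begin{equation}\label{eq:naive}
|\hh(R)-\hgt(x(R))|\le C_E\qquad\text{for all } R\in E(\overline\Q),\ R\ne0.
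\end{equation}
It extends to a $G$-invariant positive definite Hermitian form on $E(H)\otimes\C$.

\subsection{Organization.}
Section~\ref{sec:GZ} recalls known facts on Heegner points. Section~\ref{sec:rank} deduces Theorem~\ref{th:main} from Proposition~\ref{prop:small}, which is proved in Section~\ref{sec:height}. The appendix proves Theorem~\ref{th:cusp} and is not needed for Theorem~\ref{th:main}.

\section{Background: the formula of Gross and Zagier.}\label{sec:GZ}
Nothing in this section is new. We follow Cai--Shu--Tian \cite[\S1.2]{CST}, with base field $\Q$ and characters of conductor one. Only \eqref{eq:fibres} and \eqref{eq:GZ} will be used later. Assume that $\sgn(E,D)=-1$.

\subsection{The Shimura curve and the parametrization.}
Let $\Sigma$ be the set of primes dividing $N$ that do not split in $K$. The primes $\ell$ at which the local root number of $L(s,f\times 1)$ equals $-\chi_{D,\ell}(-1)$ belong to $\Sigma$, and the sign condition says that their number is even. Let $B$ be the indefinite quaternion algebra over $\Q$ ramified exactly at these primes.

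For each $\ell$, choose an embedding $K_\ell\subset B_\ell$ and an order $\cR_\ell\supset\cO_\ell$ of reduced discriminant $N\Z_\ell$. For $\ell\nmid N$ we take $\cR_\ell=M_2(\Z_\ell)$. Let $X_U$ be the compactified Shimura curve of level $U=\prod_\ell\cR_\ell^\times$. It is irreducible over $\Q$.

The group $\widehat B^\times$ acts on
\[
\pi_E=\varinjlim_{U'}\Hom(\Jac X_{U'},E)\otimes\Q,
\]
which realizes the Jacquet--Langlands transfer of $f$. The vectors fixed by $U$ and by $K_\ell^\times$ for all $\ell\in\Sigma$ form a line, denoted by $V(\pi_E,1)$ in \cite{CST}. With the Hodge class as base point, a suitable nonzero vector on this line is a finite morphism $\varphi:X_U\to E$ defined over $\Q$.

The definitions of $X_U$ and $\varphi$ involve $K$ only through the algebras $K_\ell$ with $\ell\mid N$. These have finitely many isomorphism types, and we make our choices once for each type. Hence $\deg\varphi\le d_E$, where $d_E$ depends only on $E$.

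\subsection{Heegner points.}
Embed $K$ in $B$. After conjugating by an element of $\widehat B^\times$, we may assume that this embedding induces the local ones. Let $z_0$ be the fixed point of $K^\times$ in the upper half-plane, and put
\[
z=[z_0,1]\in B^\times\backslash(\C-\R)\times\widehat B^\times/U\subset X_U(\C),
\qquad P=\varphi(z).
\]
By Shimura's reciprocity law, $z$ is defined over $K^{\mathrm{ab}}$, and the automorphism attached to $t\in\widehat K^\times$ sends it to $[z_0,t]$. Since $U\cap\widehat K^\times=\widehat\cO^\times$, we have $[z_0,t]=z$ exactly when $t\in K^\times\widehat\cO^\times$. Thus $K(z)=H$. It follows that $P\in E(H)$ and that
\begin{equation}\label{eq:fibres}
\text{the map } G\to E(H),\ \sigma\mapsto P^\sigma,\ \text{is at most $d_E$-to-one.}
\end{equation}

\subsection{Statement.}
For $R\in E(H)$ and a character $\chi$ of $G$, set
\[
R_\chi=\frac1{h(D)}\sum_{\sigma\in G}\chi(\sigma)R^\sigma\in E(H)\otimes\C .
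\]
The following formula is due to Gross--Zagier \cite{GZ} and Yuan--Zhang--Zhang \cite{YZZ}. We quote the explicit form in \cite[Theorem 1.5]{CST}.

\begin{theorem}\label{th:GZ}
Let $\chi$ be a character of $G$ that is trivial on $K_\ell^\times$ for all $\ell\in\Sigma$. Then $L(1/2,f\times\chi)=0$ and
\[
L'(\tfrac12,f\times\chi)\prod_{\ell\mid D,\ \ell^2\mid N}L_\ell(\tfrac12,f\times\chi)^{-1}
=\frac{\kappa_E\,h(D)^2}{2^{\mu}\,|D|^{1/2}\deg\varphi}\;\hh(P_\chi),
\]
where $\mu$ is the number of prime factors of $(N,D)$ and $\kappa_E>0$ depends only on $E$.
\end{theorem}

The local root number condition of \cite{CST} holds at $\ell\in\Sigma$ by the definition of $B$. It is automatic at infinity, and also at the other primes, where $K$ is split or $f$ is unramified.

If $\chi$ is nontrivial on $K_\ell^\times$ for some $\ell\in\Sigma$, then $P_\chi=0$. Indeed $K_\ell^\times$ fixes $\varphi\in\pi_E$, so its image in $G$ fixes $P$ modulo torsion. Since the product of Euler factors in Theorem~\ref{th:GZ} is $O_E(1)$, we obtain for \emph{every} character $\chi$ of $G$
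\begin{equation}\label{eq:GZ}
\hh(P_\chi)\ll_E \frac{|D|^{1/2}}{h(D)^2}\,\bigl|L'(\tfrac12,f\times\chi)\bigr| .
\end{equation}

\section{The subgroup generated by the Heegner points.}\label{sec:rank}

\subsection{Components and rank.}\label{ss:comp}
The components $R_\chi$ of a point $R\in E(H)$ lie in distinct eigenspaces of $G$, so they are orthogonal. Hence $\hh(R)=\sum_\chi\hh(R_\chi)$, and the rank of the group generated by the conjugates of $R$ is the number of $\chi$ with $R_\chi\neq0$.

\subsection{The subconvexity bound.}
Michel \cite[Theorem 2]{Mi} proved that
\[
L'(\tfrac12,f\times g)\ll_f q^{1/2-1/1057}
\]
for every primitive cusp form $g$ of weight one, level $q$ and nontrivial nebentypus. If $\chi^2\ne1$, the theta series of $\chi$ is such a form, with level $|D|$ and nebentypus $\chi_D$. Siegel's theorem \cite{Sie} states that $L(1,\chi_D)\gg_\epsilon|D|^{-\epsilon}$, or equivalently $h(D)\gg_\epsilon|D|^{1/2-\epsilon}$. So \eqref{eq:GZ} gives
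\begin{equation}\label{eq:upper}
\hh(P_\chi)\ll_{E,\epsilon}|D|^{-1/1057+\epsilon}\qquad\text{whenever }\chi^2\neq1 .
\end{equation}

\subsection{A difference of two conjugates.}

\begin{proposition}\label{prop:small}
There are a real number $c>0$ and an integer $m\ge1$, depending only on $E$, with the following property. For every $D$, each $Q\in E(H_D)$ with $\hh(Q)<c$ satisfies $mQ=0$. In particular, there are at most $m^2$ such points.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By genus theory, the subgroup $G^2$ of squares has order $h(D)/2^{\omega(D)-1}$, where $\omega(D)$ is the number of prime factors of $D$. This order tends to infinity by Siegel's theorem. Once it exceeds $d_Em^2$, the points $P^\sigma-P$ with $\sigma\in G^2$ take more than $m^2$ values, by \eqref{eq:fibres}. By Proposition~\ref{prop:small}, one of them, say $Q=P^\sigma-P$, has $\hh(Q)\ge c$.

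We have $Q_\chi=(\overline\chi(\sigma)-1)P_\chi$. This vanishes when $\chi^2=1$, because $\sigma$ is a square. Let $r$ be the rank of the group generated by the conjugates of $P$. By \S\ref{ss:comp} and \eqref{eq:upper},
\[
c\le\hh(Q)=\sum_{\chi^2\ne1}\hh(Q_\chi)\le4\sum_{\chi^2\neq1}\hh(P_\chi)\ll_{E,\epsilon} r\,|D|^{-1/1057+\epsilon}.
\]
Taking $\epsilon<1/1057-\delta$ gives $r>|D|^\delta$ for large $|D|$.
\end{proof}

\section{The lower bound for the height.}\label{sec:height}

\subsection{Choice of the constants.}
Fix a prime $p\nmid2(4a_4^3+27a_6^2)$ with $\log p\ge C_E+1$, where $C_E$ is the constant in \eqref{eq:naive}. Let
\[
\Phi(T)=T^2-tT+p^2\in\Z[T]
\]
be the characteristic polynomial of the $p^2$-power Frobenius endomorphism of $E$ modulo $p$. By Hasse's theorem its roots have absolute value $p$, so $|t|\le2p$. The roots of $\Phi^*(T)=T^2\Phi(1/T)$ have absolute value $1/p$. Thus $\Phi$ and $\Phi^*$ are coprime in $\Q[T]$, and there are $F_1,F_2\in\Z[T]$ and an integer $m\ge1$ with
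\begin{equation}\label{eq:bezout}
F_1\Phi+F_2\Phi^*=m .
\end{equation}
Put $c=(p+1)^{-4}$. None of these choices involves $D$.

\subsection{Proof of Proposition~\ref{prop:small}.}
Let $Q\in E(H)$ satisfy $\hh(Q)<c$. Let $\fp$ be a prime of $K$ above $p$; it may be split, inert or ramified. Let $\fq\in\{\fp,\fp^2\}$ be its power of norm $p^2$, and let $\tau\in G$ be the Artin symbol of $\fq$. We claim that the point
\[
R=\Phi(\tau)Q=\tau^2Q-t\,\tau Q+p^2Q
\]
is zero. Since $\hh^{1/2}$ is a $G$-invariant seminorm,
\begin{equation}\label{eq:Rsmall}
\hh(R)\le(1+2p+p^2)^2\,\hh(Q)<1 .
\end{equation}

The extension $H/K$ is abelian and unramified. So $\tau$ fixes \emph{every} prime $\fP$ of $H$ above $\fp$, and acts on its residue field as the $p^2$-power map. As $\Phi$ annihilates the Frobenius endomorphism, $R$ reduces to the origin modulo each such $\fP$.

Suppose that $R\neq0$. Then $x(R)$ is not integral at $\fP$, and the Weierstrass equation gives $2\ord_\fP y(R)=3\ord_\fP x(R)$. Hence $\ord_\fP x(R)\le-2$. The denominator ideal of $x(R)$ is therefore divisible by $\prod_{\fP\mid\fp}\fP^2=\fp^2\cO_H$, whose norm is at least $p^{2h(D)}=p^{[H:\Q]}$. It follows that $\hgt(x(R))\ge\log p$, and so $\hh(R)\ge1$ by \eqref{eq:naive}. This contradicts \eqref{eq:Rsmall} and proves that $\Phi(\tau)Q=0$.

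Now apply the same argument to $\overline\fp$. The ideal $\fq\overline\fq=(p^2)$ is principal, so the Artin symbol of $\overline\fq$ is $\tau^{-1}$. We get $\Phi(\tau^{-1})Q=0$, that is, $\Phi^*(\tau)Q=0$. By \eqref{eq:bezout}, $mQ=0$. This proves Proposition~\ref{prop:small}, and with it Theorem~\ref{th:main}.\qed

\section{Appendix: a direct count under the Heegner condition.}
We prove Theorem~\ref{th:cusp}. The idea of drawing independence from points high in the cusp is due to Michel and Venkatesh \cite[\S4]{MV}. Their argument is conditional, and gives the exponent $1/10$ under the Lindel\"of hypothesis (see \cite[\S1.3]{T1}). We count subset sums instead, and for this the ideals supplied by Burgess's bound are enough. The cusp is also used in the appendix of \cite{T1}, to bound the height from below.

\subsection{Quantitative lemmas.}

\begin{lemma}\label{lem:sums}
Let $P\in E(H)$, and let $r$ be the rank of the group generated by its $G$-conjugates. If $P_1,\dots,P_k$ are among these conjugates, then the sums $\sum_{i\in I}P_i$ with $I\subset\{1,\dots,k\}$ take at most $m^2(2kr+1)^r$ values.
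\end{lemma}

\begin{proof}
By Proposition~\ref{prop:small}, $E(H)$ has at most $m^2$ torsion points. So it suffices to bound the number of values in $V=\Q[G]P\subset E(H)\otimes\Q$ by $(2kr+1)^r$.

Let $A$ be the image of $\Q[G]$ in $\End V$. Since $G$ is abelian, $A$ is a product of number fields and $\alpha\mapsto\alpha P$ is an isomorphism $A\to V$. Choose $g_1,\dots,g_r\in G$ whose images form a basis of $A$. The trace form of $A$ is nondegenerate, so $\alpha\in A$ is determined by the $r$ numbers $\Tr_{A/\Q}(\alpha g_j)$.

The trace of an element of $G$ is rational and is a sum of $r$ roots of unity, so it is an integer in $[-r,r]$. If $\alpha$ is a sum of at most $k$ elements of $G$, each $\Tr_{A/\Q}(\alpha g_j)$ is therefore an integer in $[-kr,kr]$.
\end{proof}

The next lemma follows the classical argument of Vinogradov and Linnik \cite{VL}. Fix $0<\epsilon<1/10$ and put $Y=|D|^{1/4+\epsilon}$. Let $\cA$ be the set of squarefree positive integers $a\le Y$ with no prime factor inert in $K$.

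\begin{lemma}\label{lem:ideals}
We have $\#\cA\ge|D|^{1/4}$ for large $|D|$.
\end{lemma}

\begin{proof}
Put $Z=|D|^{1/4+\epsilon/2}$. Burgess's bound \cite{Bu} provides $\eta=\eta(\epsilon)\in(0,\epsilon/2]$ such that
\[
\sum_{n\le s}\chi_D(n)\ll_\epsilon s|D|^{-\eta}\qquad\text{for all } s\ge Z .
\]
(Burgess treats cubefree moduli and arbitrary intervals. If $8\mid D$, first split $n$ into classes modulo $8$.) Partial summation, with the trivial bound $|D|$ for $s>|D|^2$, gives $\sum_{d>Z}\chi_D(d)/d\ll_\epsilon|D|^{-\eta}\log|D|$.

Let $\rho(n)=\sum_{d\mid n}\chi_D(d)$ be the number of ideals of norm $n$. Then
\begin{align*}
\sum_{n\le Y}\rho(n)
&=\sum_{d\le Z}\chi_D(d)\Bigl\lfloor\frac Yd\Bigr\rfloor+\sum_{e\le Y/Z}\ \sum_{Z<d\le Y/e}\chi_D(d)\\
&=Y L(1,\chi_D)+O_\epsilon\bigl(Y|D|^{-\eta}\log|D|\bigr).
\end{align*}
By Siegel's theorem this is at least $Y|D|^{-o(1)}$.

On the other hand, if $n\le Y$ and $\rho(n)\neq0$, then $n=ab^2$ with $a\in\cA$, and $\rho(n)\le|D|^{o(1)}$ by the divisor bound. So the same sum is at most
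\[
|D|^{o(1)}\sum_{a\in\cA}(Y/a)^{1/2}\le|D|^{o(1)}(Y\,\#\cA)^{1/2}.
\]
Comparing the two bounds gives $\#\cA\ge Y|D|^{-o(1)}$.
\end{proof}

\subsection{Heegner points near the cusp.}
Assume the Heegner condition, and fix an ideal $\fn$ with $\cO/\fn\simeq\Z/N\Z$. As $\fa$ runs over the ideal classes, the points $(\C/\fa\fn\to\C/\fa)$ of $X_0(N)$ are defined over $H$ and form one $G$-orbit \cite[Chapter II, \S1]{GZ}.

For $a\in\cA$, choose an ideal $\fa$ of norm $a$, taking above each $\ell\mid(a,N)$ the prime that divides $\fn$. Then no rational prime divides $\fa\fn$. Hence $\fa\fn=\Z Na+\Z w$ and $\fa=\Z a+\Z w$ for some $w=(b+\sqrt D)/2$ with $b\in\Z$. The corresponding Heegner point is represented in the upper half-plane by $w/Na$, which has imaginary part
\[
y_a=\frac{|D|^{1/2}}{2Na}\ge\frac{|D|^{1/4-\epsilon}}{2N}.
\]
For $a<a'$ in $\cA$ we have $y_a-y_{a'}\ge(a'-a)/(2N|D|^{2\epsilon})$. List $\cA$ in order and keep every $\lceil2N|D|^{2\epsilon}\rceil$-th element. By Lemma~\ref{lem:ideals}, we obtain representatives $z_1,\dots,z_k$ of points in our orbit with
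\begin{equation}\label{eq:ladder}
k\gg_N|D|^{1/4-2\epsilon},\qquad
\operatorname{Im}z_1\ge\frac{|D|^{1/4-\epsilon}}{2N},\qquad
\operatorname{Im}z_{i+1}\ge\operatorname{Im}z_i+1 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:cusp}.}
Let $\varphi:X_0(N)\to E$ be a modular parametrization with $\varphi(i\infty)=0$, and write $f=\sum c_nq^n$ with $q=e^{2\pi iz}$. For a suitable lattice $\Lambda$ we have $E(\C)=\C/\Lambda$ and $\varphi(z)=u(z)\bmod\Lambda$, where
\[
u(z)=\sum_{n\ge1}\frac{c_n}{n}q^n=q+O(q^2).
\]
Let $|D|$ be large. By \eqref{eq:ladder}, we have $0<|u(z_{i+1})|\le\frac13|u(z_i)|$ for all $i<k$, and $2|u(z_1)|$ is less than the length of every nonzero vector of $\Lambda$.

Consider a sum $\sum e_iu(z_i)$ with $e_i\in\{0,\pm1\}$ not all zero, and let $j$ be the first index with $e_j\ne0$. The absolute value of the sum lies between $\frac12|u(z_j)|$ and $\frac32|u(z_j)|$, so the sum is not in $\Lambda$. Therefore the $2^k$ subset sums of $\varphi(z_1),\dots,\varphi(z_k)$ are distinct.

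Let $r$ be the rank of the group generated by the conjugates of $\varphi(z_1)$. Lemma~\ref{lem:sums} gives
\[
2^k\le m^2(2kr+1)^r .
\]
Since $k,r\le h(D)\le|D|$, it follows that $r\gg_E|D|^{1/4-2\epsilon}/\log|D|$ for large $|D|$. As $\epsilon$ is arbitrarily small, the theorem is proved.\qed

\begin{thebibliography}{YZZ}

\bibitem[AD]{AD} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem[Ba]{Ba} M.~Baker, \emph{Lower bounds for the canonical height on elliptic curves over abelian extensions}, Int. Math. Res. Not. (2003), 1571--1589.

\bibitem[Bu]{Bu} D.~A.~Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) \textbf{13} (1963), 524--536.

\bibitem[BT]{BT} A.~Burungale and Y.~Tian, \emph{Horizontal non-vanishing of Heegner points and toric periods}, arXiv:1712.01465.

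\bibitem[CST]{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572; arXiv:1408.1733.

\bibitem[Co]{Co} C.~Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. \textbf{148} (2002), 495--523.

\bibitem[Du]{Du} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[GZ]{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Je]{Je} J.~Jenvrin, \emph{Explicit uniform lower bounds for the canonical height on elliptic curves over abelian extensions}, preprint, arXiv:2511.19712.

\bibitem[Mi]{Mi} Ph.~Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. (2) \textbf{160} (2004), 185--236.

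\bibitem[MV]{MV} Ph.~Michel and A.~Venkatesh, \emph{Heegner points and non-vanishing of Rankin/Selberg $L$-functions}, Clay Math. Proc. \textbf{7} (2007), 169--183.

\bibitem[NS]{NS} J.~Nekov\'a\v{r} and N.~Schappacher, \emph{On the asymptotic behaviour of Heegner points}, Turkish J. Math. \textbf{23} (1999), 549--556.

\bibitem[PT]{PT} J.~Pila and J.~Tsimerman, \emph{Independence of CM points in elliptic curves}, arXiv:1907.02737.

\bibitem[Sie]{Sie} C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\bibitem[Sil]{Si} J.~H.~Silverman, \emph{A lower bound for the canonical height on elliptic curves over abelian extensions}, J. Number Theory \textbf{104} (2004), 353--372; arXiv:math/0305041.

\bibitem[SUZ]{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

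\bibitem[T1]{T1} N.~Templier, \emph{Sur le rang des courbes elliptiques sur les corps de classes de Hilbert}, arXiv:0811.2260.

\bibitem[T2]{T2} N.~Templier, \emph{A non-split sum of coefficients of modular forms}, arXiv:0902.2496.

\bibitem[Va]{Va} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem[VL]{VL} A.~I.~Vinogradov and Yu.~V.~Linnik, \emph{Hyperelliptic curves and the least prime quadratic residue}, Dokl. Akad. Nauk SSSR \textbf{168} (1966), 259--261.

\bibitem[YZZ]{YZZ} X.~Yuan, S.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies \textbf{184}, Princeton University Press, 2013.

\bibitem[Zh]{Zh} S.~Zhang, \emph{Equidistribution of CM-points on quaternion Shimura varieties}, Int. Math. Res. Not. (2005), 3657--3689.

\end{thebibliography}

\end{document}
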